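\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[left=3cm,top=3.8cm,right=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\hlogdim}{\dim^{\log}_{\mathrm{H}}}
\newcommand{\plogdim}{\dim^{\log}_{\mathrm{P}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Cantor sets are not full measure universal]
{A short proof that Cantor sets are not full measure universal}
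\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shmerkin and Yavicoli showed that if a Borel set $A\subset\R^d$ has large
logarithmic Hausdorff or packing dimension, then some null $F_\sigma$ set $B$
satisfies $f(A)+B=\R^d$ for all invertible affine maps $f$. Yavicoli has since
removed the dimension assumption. We give a short proof, valid for every
uncountable Borel set, by running her random model on an infinite tree. Her
inductive probability estimate is replaced by a brief extremal argument, and
the nested construction used in both earlier proofs is no longer needed. We
also give an elementary proof of the theorem of Shmerkin and Yavicoli on
sumsets of full measure.
\end{abstract}

\maketitle

\section{Introduction and main results}

A set $A\subset\R^d$ is called \emph{full measure universal} if every set of
full Lebesgue measure contains an image of $A$ under an invertible affine map.
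The notion comes from the Erd\H{o}s similarity problem, which asks whether an
infinite subset of the line can have an affine copy in every set of positive
measure; see the survey \cite{JLM25}. Every countable set is full measure
universal, so the basic case to consider is that of Cantor sets.

We begin with some history. M.~Talagrand \cite{Talagrand76} and P.~Erd\H{o}s,
K.~Kunen and R.D.~Mauldin \cite{EKM81} constructed null sets meeting all
translates of a given Cantor set in the line. Null sets meeting all affine
copies were found by J.~Gallagher, C-K.~Lai and E.~Weber \cite{GLW23} for sets
of positive thickness, and by M.~Kolountzakis \cite{Kolountzakis23} for some
symmetric Cantor sets. P.~Shmerkin and A.~Yavicoli \cite[Theorem 1.3]{SY25}
treated all Borel sets $A\subset\R^d$ with $\hlogdim(A)>1$ or $\plogdim(A)>2$.
These are the Hausdorff and packing dimensions defined with the gauges
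$\log^{-s}(1/x)$ in place of $x^s$, and both vanish on countable sets. Very
recently, Yavicoli \cite[Theorem 1.1 and Corollary 6.1]{Yavicoli26} showed that
no assumption on the dimension is required.

Our aim is a simpler proof of the theorem of Shmerkin and Yavicoli. We obtain
it in the stronger, dimension-free form.

\begin{theorem}\label{thm:main}
Let $A\subset\R^d$ be an uncountable Borel set; for instance, a Borel set with
$\plogdim(A)>2$ or $\hlogdim(A)>1$. Then there is a null $F_\sigma$ set
$B\subset\R^d$ such that
\[
  f(A)+B=\R^d \quad\text{for every invertible affine map } f:\R^d\to\R^d.
\]
In particular, $\R^d\setminus(-B)$ is a dense $G_\delta$ set of full measure
that contains none of the sets $f(A)$.
\end{theorem}

The statement in \cite{SY25} speaks of non-constant maps, while the proof there
is for invertible ones. The two classes agree when $d=1$. When $d\ge 2$ some
restriction is necessary, since a non-constant affine map can send a segment to
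a point. Corollary \ref{cor:singular} covers every affine map for which the
conclusion can possibly hold, namely those with $f(A)$ uncountable.

Both earlier proofs have two stages. The first produces sets of small measure
that meet the images of any given piece of $A$. In \cite{SY25} this is done by
extracting many separated points from the dimension assumption, proving a
random covering lemma in $\Z_N^d$, and transferring it to $\R^d$ (for related
counting arguments, see \cite{Kolountzakis97, MY26}). In \cite{Yavicoli26} it
is done with random marks on a binary tree of depth $n$. The key probability
there depends on $n$, on an error $\delta$ and on an interval of slopes of
length $w$, and is bounded by $(1+2\delta)^n\,8w/\log(1+nw)$ through an
induction on $n$. The second stage is a nested construction that turns sets of
small measure into a compact null set; see \cite[Lemma 3.3]{SY25} and
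\cite[Lemma 4.1]{Yavicoli26}.

Our starting point is Yavicoli's model. The tree of pairs of points, the arcs
in \eqref{eq:turn}, the random shifts, and the inclusion--exclusion at the root
are all due to her \cite[Sections 1--3]{Yavicoli26}. Our contribution is to
use the model at infinite depth, which has two consequences.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The recursion becomes an inequality for a single function $q(J)$ of an
interval $J$. Considering the supremum of $q(J)/|J|$ shows at once that $q=0$.
There is no induction and no comparison function to find, and the error
$\delta$ is dealt with by compactness.
\item The second stage disappears. The null $F_\sigma$ set is given by one
formula, \eqref{eq:C}, and it is null by a union bound.
\end{enumerate}
Apart from basic measure theory and topology, the proof uses only the fact
that an uncountable Borel set contains a Cantor set. It does not recover the
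rate of decay in \cite{Yavicoli26}, and we do not consider the smooth and
convex images studied there.

The second main result of \cite{SY25} also has a short proof, independent of
the first. A \emph{dimension function} is a non-decreasing, right-continuous
$\phi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$, and
$\mathcal{H}^\phi$ is the corresponding Hausdorff measure.

\begin{theorem}[{\cite[Theorem 1.4]{SY25}}]\label{thm:ae}
Given a dimension function $\phi$, there is a null $F_\sigma$ set
$B\subset\R^d$ such that $A+B$ has full measure whenever $A\subset\R^d$ is
Borel and $\mathcal{H}^\phi(A)>0$.
\end{theorem}

The original argument goes through Gauss sums and the discrete Fourier
transform. We use random signs and Frostman's lemma instead.

Section \ref{sec:trees} contains two lemmas on the binary tree, one geometric
and one probabilistic. They are combined in Section \ref{sec:universality} to
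give Theorem \ref{thm:main}. Theorem \ref{thm:ae} is proved in Section
\ref{sec:ae}.

\section{Chords and random marks on the binary tree}\label{sec:trees}

\subsection{Notation}

Lebesgue measure is denoted by $|\cdot|$, the Euclidean norm by $\|\cdot\|$,
and open balls by $B(x,r)$. We write $\T=\R/\Z$, with its usual distance.

A \emph{word} is a finite or infinite string of zeros and ones, and $W$ is the
set of finite words, including the empty word $\varnothing$. Concatenation is
written $vw$. If $\sigma=\sigma_0\sigma_1\ldots$ is an infinite word, then
$\sigma|n=\sigma_0\ldots\sigma_{n-1}$.

\subsection{A tree of chords}

We first select chords $[a_v,a_v+\ell_v e_v]$ of a Cantor set, so that the
descendants of each chord lie near its two endpoints and are almost parallel to
it. The directions are controlled by a standard pigeonhole argument, familiar
from partition theorems for perfect sets (compare
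\cite[Section 19]{Kechris95}). When $d=1$ one can simply take $e_v=1$
throughout.

\begin{lemma}\label{lem:chords}
Let $K\subset\R^d$ be a Cantor set, and let $(\e_n)_{n\ge0}$ be positive
numbers tending to $0$. There are points $a_w\in K$ and unit vectors $e_w$,
indexed by all words, and numbers $\ell_v>0$, indexed by finite words, such
that
\begin{equation}\label{eq:chords}
  \|a_w-a_v-i\ell_v e_v\|\le \e_n\ell_v
  \quad\text{and}\quad
  \|e_w-e_v\|\le\e_n
\end{equation}
whenever $v\in\{0,1\}^n$, $i\in\{0,1\}$, and $w$ begins with $vi$.
\end{lemma}

\begin{proof}
A \emph{portion} is a nonempty relatively open subset of $K$. Given a portion
$V$ and a set $D$ of unit vectors, call $(V,D)$ \emph{rich} if every portion
inside $V$ contains points $a\neq b$ whose direction $(b-a)/\|b-a\|$ lies in
$D$. The pair $(K,S^{d-1})$ is rich because $K$ has no isolated points, and a
rich pair stays rich when $V$ is replaced by a smaller portion.

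Every rich pair $(V,D)$ can be refined to a rich pair $(V',D')$ with
$V'\subset V$, $D'\subset D$ and $\diam D'$ as small as we wish. Indeed, split
$D$ into sets $D_1,\ldots,D_k$ of small diameter. If no pair $(V',D_j)$ with
$V'\subset V$ were rich, we could choose portions
$V\supset V_1\supset\cdots\supset V_k$ such that $V_j$ determines no direction
in $D_j$. Then $V_k$ would determine no direction in $D$, a contradiction.

Start from a rich pair $(V_\varnothing,D_\varnothing)$ with
$\diam D_\varnothing\le\e_0$. Given $(V_v,D_v)$ with $v\in\{0,1\}^n$, choose
two points $a_v$ and $a_v+\ell_ve_v$ of $V_v$, with $\ell_v>0$ and
$e_v\in D_v$. For $i=0,1$, refine
\[
  \bigl(V_v\cap B(a_v+i\ell_ve_v,\ \e_n\ell_v),\ D_v\bigr)
\]
to a rich pair $(V_{vi},D_{vi})$ with $\diam D_{vi}\le\e_{n+1}$. This gives
\eqref{eq:chords} for finite $w$. As $\ell_v\le\diam K$, the sequences
$a_{\sigma|n}$ and $e_{\sigma|n}$ are then Cauchy for each infinite word
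$\sigma$. We let $a_\sigma$ and $e_\sigma$ be their limits.
\end{proof}

\subsection{A probabilistic lemma}

Let $I=[1/3,2/3]$. To each \emph{slope} $t\in I$ we attach two arcs of $\T$,
\[
  S_0(t)=[0,1-t],\qquad S_1(t)=[0,t].
\]
If $1-t<s<1$, then $0<s+t-1<t$. Hence
\begin{equation}\label{eq:turn}
  \text{for all $s\in\T$ and $t\in I$, there is $i\in\{0,1\}$ with }
  s+it\in S_i(t).
\end{equation}
Let $\PP$ be the product of Lebesgue measures on the compact space $\T^W$. We
think of $r\in\T^W$ as a family of independent uniform \emph{marks} $r_v$, one
at each vertex of the tree.

\begin{definition}
Let $J\subset I$ be a closed interval, possibly a point or empty, and let
$\delta\in[0,1]$. We denote by $\Omega_\delta(J)$ the set of $r\in\T^W$ for
which there are $t\in J$ and an infinite word $\sigma$ such that
\begin{equation}\label{eq:path}
  \dist\bigl(r_{\sigma|n},S_{\sigma_n}(t)\bigr)\le\delta
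  \quad\text{for all } n\ge 0.
\end{equation}
\end{definition}

For each $n$, the left-hand side of \eqref{eq:path} is continuous in
$(r,t,\sigma)$. So the quadruples $(r,t,\sigma,\delta)$ satisfying
\eqref{eq:path}, with $t\in J$, form a compact set. It follows that the sets
$\Omega_\delta(J)$ are compact, and that they decrease to $\Omega_0(J)$ as
$\delta\downarrow0$.

The lengths of $S_0(t)$ and $S_1(t)$ add up to $1$. Thus, for fixed $t$ and
$\delta=0$, condition \eqref{eq:path} asks for the survival of a critical
branching process. The next lemma says that almost surely these processes die
out for all $t$ simultaneously. Inequality \eqref{eq:key} below is the
counterpart, at infinite depth, of \cite[(8)]{Yavicoli26}. The plan of first
proving a bound linear in $|J|$ is reminiscent of the way exceptional times are
excluded in dynamical percolation \cite{HPS97}.

\begin{lemma}\label{lem:extinction}
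We have $\PP(\Omega_0(I))=0$. Consequently, $\PP(\Omega_\delta(I))\to0$ as
$\delta\downarrow 0$.
\end{lemma}

\begin{proof}
Put $q(J)=\PP(\Omega_0(J))$. Write $\Omega_0(J)=E_0\cup E_1$, where $E_i$ is
the event that $\sigma$ can be chosen with $\sigma_0=i$. Condition on the mark
$r_\varnothing=s\in(0,1)$. We have $s\in S_0(t)$ exactly when $t\le 1-s$, and
$s\in S_1(t)$ exactly when $t\ge s$. The two subtrees of the root carry
independent marks, so $E_0$ and $E_1$ are conditionally independent, with
probabilities
\[
  q(J\cap[0,1-s]) \quad\text{and}\quad q(J\cap[s,1]).
\]
If $s\le1/3$, both are equal to $q(J)$. Therefore
$\PP(E_0\cap E_1)\ge q(J)^2/3$. By inclusion--exclusion, and the substitution
$s\mapsto 1-s$ in the integral for $\PP(E_0)$,
\[
  q(J)+\tfrac13 q(J)^2\le
  \int_0^1\bigl(q(J\cap[0,s])+q(J\cap[s,1])\bigr)\,ds.
\]
The integrand equals $q(J)$ when $s\notin J$, and so
\begin{equation}\label{eq:key}
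  \tfrac13 q(J)^2\le
  \int_J\bigl(q(J\cap[0,s])+q(J\cap[s,1])-q(J)\bigr)\,ds.
\end{equation}

We use \eqref{eq:key} twice. Since $q$ is monotone, the integrand is at most
$q(J)$, which gives $q(J)\le3|J|$. Hence
\[
  \kappa=\sup_{|J|>0}\frac{q(J)}{|J|}
\]
is finite. But then the integrand is also at most $\kappa|J|-q(J)$. Dividing by
$|J|^2$, we get
\[
  \frac{q(J)}{|J|}+\frac13\left(\frac{q(J)}{|J|}\right)^2\le\kappa
  \quad\text{whenever } |J|>0.
\]
Taking the supremum over $J$ yields $\kappa+\kappa^2/3\le\kappa$, so
$\kappa=0$.
\end{proof}

\section{Sumsets and full measure universality}\label{sec:universality}

\subsection{A null set in the line}

\begin{theorem}\label{thm:line}
For every Cantor set $K\subset\R^d$ there are a unit vector $e$ and a null
$F_\sigma$ set $C\subset\R$ with the following property. If
$g(x)=\langle\xi,x\rangle+u$, where $\xi\in\R^d$, $u\in\R$ and
$1/3<\langle\xi,e\rangle<2/3$, then $g(K)$ meets $C$.
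\end{theorem}

\begin{proof}
By Lemma \ref{lem:extinction}, there are
$1\ge\delta_0\ge\delta_1\ge\cdots>0$ with
$\PP(\Omega_{\delta_n}(I))\le4^{-n}$. Apply Lemma \ref{lem:chords} with
$\e_n=\delta_n/(n+1)$, and let $e=e_{000\ldots}$.

Given $\theta\in\T^W$, each $y\in\R$ places the mark $\theta_v+y/\ell_v\in\T$
at the vertex $v$. Let
\[
  r^v(y)=\bigl(\theta_{vw}+y/\ell_{vw}\bigr)_{w\in W}\in\T^W
\]
be the family of marks on the subtree rooted at $v$, and define
\begin{equation}\label{eq:C}
  C=\bigcup_{m\ge0}\ \bigcap_{n\ge m}C_n,
  \qquad
  C_n=\bigcup_{v\in\{0,1\}^n}
  \bigl\{y\in\R: r^v(y)\in\Omega_{\delta_n}(I)\bigr\}.
\end{equation}
The condition $y\in C_n$ is closed in $(\theta,y)$. In particular, $C$ is
$F_\sigma$. If $y$ is fixed and $\theta$ has law $\PP$, then each $r^v(y)$ has
law $\PP$ as well. Hence $\PP(y\in C_n)\le 2^n4^{-n}$, and $\PP(y\in C)=0$. By
Fubini's theorem, we can fix $\theta$ so that $|C|=0$.

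Now let $g$ be as in the statement, and put $t_w=\langle\xi,e_w\rangle$ for
every word $w$. If $w$ begins with $m$ zeros, then $\|e_w-e\|\le2\e_m$ by
\eqref{eq:chords}. We can therefore fix an integer $m\ge2\|\xi\|$ so large that
$t_w\in I$ for all such $w$.

We build an infinite word $\sigma$ that begins with $m$ zeros. Once
$v=\sigma|n$ is known, where $n\ge m$, we use \eqref{eq:turn} to choose
$\sigma_n$ with
\[
  \theta_v+g(a_v)/\ell_v+\sigma_nt_v\in S_{\sigma_n}(t_v).
\]
Let $y=g(a_\sigma)\in g(K)$. For $n\ge m$ and $v=\sigma|n$, we see from
\eqref{eq:chords} that
\[
  \bigl|y/\ell_v-g(a_v)/\ell_v-\sigma_nt_v\bigr|\le\|\xi\|\e_n
  \quad\text{and}\quad
  |t_\sigma-t_v|\le\|\xi\|\e_n.
\]
Consequently,
\[
  \dist\bigl(\theta_v+y/\ell_v,\ S_{\sigma_n}(t_\sigma)\bigr)
  \le2\|\xi\|\e_n\le\delta_n.
\]
Let $k\ge m$. Since $\delta_n\le\delta_k$ for $n\ge k$, the slope $t_\sigma$
and the word $\sigma_k\sigma_{k+1}\ldots$ show that
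$r^{\sigma|k}(y)\in\Omega_{\delta_k}(I)$. Thus $y\in C_k$ for all $k\ge m$, and
so $y\in C$.
\end{proof}

\subsection{Applications}

\subsubsection{Affine images}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Being uncountable and Borel, $A$ contains a Cantor set $K$
\cite[Theorem 13.6]{Kechris95}. Take $e$ and $C$ from Theorem \ref{thm:line},
and let
\[
  B=\bigcup_{p\in\Q^d\setminus\{0\}}\{z\in\R^d:\langle p,z\rangle\in C\}.
\]
This set is $F_\sigma$, and it is null by Fubini's theorem.

Let $f$ be an affine map with $f(e)\ne f(0)$, as is the case if $f$ is
invertible. Choose $p\in\Q^d$ with $1/3<\langle p,f(0)-f(e)\rangle<2/3$. For
any $z\in\R^d$, Theorem \ref{thm:line} applies to
$g(x)=\langle p,z-f(x)\rangle$, and gives $x\in K$ with $z-f(x)\in B$. Hence
$f(A)+B=\R^d$. The case $z=0$ shows that $f(A)$ meets $-B$, which is the last
assertion.
\end{proof}

\subsubsection{Singular and polynomial images}

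If $f(A)$ is countable and $B$ is null, then $f(A)+B$ is null. This is the only
obstruction, even for polynomial maps. The case $d=k=1$ of the next statement
contains \cite[Corollary 3.9]{SY25}, and is part of
\cite[Theorem 1.1]{Yavicoli26}. Recall that Borel sets are analytic, that
continuous images of analytic sets are analytic, and that every uncountable
analytic set contains a Cantor set \cite[Section 14 and Theorem 29.1]{Kechris95}.

\begin{corollary}\label{cor:singular}
Let $A\subset\R^d$ be analytic and let $k\ge1$. There is a null $F_\sigma$ set
$B\subset\R^k$ such that $f(A)+B=\R^k$ for every polynomial map
$f:\R^d\to\R^k$ for which $f(A)$ is uncountable.
\end{corollary}

\begin{proof}
We first treat affine maps, by induction on $d$. There is nothing to prove if
$A$ is countable, and this includes the case $d=0$. Otherwise, the previous
proof, with $p\in\Q^k$ and $z\in\R^k$, gives a unit vector $e$ and a set that
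works for all affine $f$ with $f(e)\neq f(0)$. The remaining affine maps
satisfy $f(A)=f(\pi(A))$, where $\pi$ is the orthogonal projection onto
$e^\perp\cong\R^{d-1}$. The inductive hypothesis for $\pi(A)$ gives a set that
works for them, and we take the union of the two sets.

A polynomial map of degree at most $n$ is an affine function of the vector
$M_n(x)$ of all monomials of degree at most $n$. Apply the affine case to each
$M_n(A)$, and take the union over $n$.
\end{proof}

\section{Sumsets of full measure}\label{sec:ae}

\subsection{A halving lemma}

For Theorem \ref{thm:ae} we repeatedly discard a random half of a set, in the
spirit of the martingale constructions in \cite{SS18}. We rely on the classical
fact that random signs have small autocorrelations (see \cite{MM68}), and prove
the version we need. A \emph{dyadic set} is a finite union of closed dyadic
cubes.

\begin{lemma}\label{lem:halving}
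Let $E\subset\R^d$ be a dyadic set and let $\eta>0$. There is a dyadic set
$E'\subset E$ with $|E'|\le|E|/2$ such that, for every Borel probability
measure $\nu$ on $\R^d$,
\[
  \bigl\|\nu*(2\cdot\mathbf{1}_{E'}-\mathbf{1}_E)\bigr\|_{L^2}^2
  \le\eta+|E|\sup_{x}\nu(B(x,\eta)).
\]
\end{lemma}

\begin{proof}
Cut $E$ into $N=|E|s^{-d}$ dyadic cubes $Q$ of a small side $s<\eta/\sqrt d$,
and give them independent uniform signs $\omega_Q$. Put
\[
  h=\sum_Q\omega_Q\mathbf{1}_Q,\qquad R(u)=\int h(x)h(x+u)\,dx.
\]
For $u\in s\Z^d\setminus\{0\}$ we have $R(u)=s^d\sum\omega_Q\omega_{Q+u}$, the
sum being over the cubes with $Q,Q+u\subset E$. Its terms are independent
uniform signs: if the cubes are listed in increasing order along the direction
$u$, then $\omega_{Q+u}$ occurs in no earlier term. Hence
\[
  \EE R(u)^4\le3N^2s^{4d}=3|E|^2s^{2d}.
\]
Since $R(u)=0$ for $\|u\|>\diam E$, the sum of $\EE R(u)^4$ over
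$u\in s\Z^d\setminus\{0\}$ is $O_E(s^d)$. For small $s$ we can thus fix the
signs so that $|R|\le\eta$ on $s\Z^d\setminus\{0\}$. Reversing all signs does
not change $R$, so we may assume that at most half of them are positive. Let
$E'$ be the union of the positive cubes. Then
$h=2\cdot\mathbf{1}_{E'}-\mathbf{1}_E$ almost everywhere.

The function $R$ is a linear combination of the functions
$\prod_j\max(0,s-|u_j-c_j|)$ with $c\in s\Z^d$. On each cube of the grid it is
therefore affine in each variable, and $|R|$ is largest at a vertex. It follows
that $|R(u)|\le\eta$ whenever $\|u\|\ge\eta$. Also, $|R|\le|E|$ everywhere. The
lemma now follows from the identity
\[
  \|\nu*h\|_{L^2}^2=\iint R(a-b)\,d\nu(a)\,d\nu(b).\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{thm:ae}}

We use Frostman's lemma in the following form \cite[Section II]{Carleson67}. If
$\phi$ is a continuous, strictly increasing dimension function and
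$A\subset\R^d$ is a Borel set with $\mathcal{H}^\phi(A)>0$, then there are a
probability measure $\nu$ supported on a compact subset of $A$ and a constant
$c$ such that $\nu(B(x,r))\le c\,\phi(r)$ for all $x\in\R^d$ and $r>0$.

\begin{proof}[Proof of Theorem \ref{thm:ae}]
Replacing $\phi(r)$ by the larger function $r+\int_1^2\phi(tr)\,dt$, we may
assume that $\phi$ is continuous and strictly increasing. Fix an integer
$k\ge1$. Let $\mathcal{M}_k$ be the family of probability measures $\nu$ on
$[-k,k]^d$ such that $\nu(B(x,r))\le k\phi(r)$ for all $x$ and $r$.

Starting from $E_0=[-2k,2k]^d$, apply Lemma \ref{lem:halving} repeatedly, with
sufficiently small values of $\eta$. We obtain dyadic sets
$E_0\supset E_1\supset\cdots$ with $|E_n|\le2^{-n}|E_0|$ such that, for every
$\nu\in\mathcal{M}_k$, the functions $F_n=2^n\,\nu*\mathbf{1}_{E_n}$ satisfy
\[
  \|F_{n+1}-F_n\|_{L^2}\le 2^{-n-1}/k.
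\]
Now $F_0=1$ on $[-k,k]^d$, while $F_n=0$ outside $\supp\nu+E_n$. Therefore
\[
  \bigl|[-k,k]^d\setminus(\supp\nu+E_n)\bigr|
  \le\|F_n-F_0\|_{L^2}^2\le k^{-2}.
\]
The set $B_k=\bigcap_nE_n$ is compact and null. By compactness, the sets
$\supp\nu+E_n$ decrease to $\supp\nu+B_k$, so the same bound holds with $B_k$
in place of $E_n$.

Let $B=\bigcup_kB_k$. If $A$ is Borel and $\mathcal{H}^\phi(A)>0$, the measure
given by Frostman's lemma belongs to $\mathcal{M}_k$ for all large $k$. For
these $k$ we have $|[-k,k]^d\setminus(A+B)|\le k^{-2}$, and letting
$k\to\infty$ finishes the proof.
\end{proof}

\end{document}
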